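\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Fm}{\mathcal{F}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Vm}{\mathcal{V}}

\begin{document}

\title{Minimal degenerations of orbits in spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singularity of an orbit closure in a complex spherical variety along a maximal orbit of its boundary. The ranks of the two orbits can differ by any amount. We prove that a transversal slice is nevertheless spherical of rank at most two under a Levi subgroup of the stabilizer, and that exactly six monoids occur as its weight monoid. As an application, we show that the singularities occurring in codimension two are the cyclic quotients $\frac1k(1,1)$, $\frac13(1,2)$, $\frac15(1,2)$, and $\frac17(1,2)$.
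\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$ and denote by $G$ a connected reductive group. A normal irreducible $G$-variety is \emph{spherical} if a Borel subgroup has a dense orbit in it. Such a variety has finitely many $G$-orbits, and their closures are again spherical. A pair of distinct orbits $O,Y$ with $Y\subseteq\overline O$ is a \emph{minimal degeneration} if no orbit lies strictly between them in the closure order. In this case $O\cup Y$ is open in $\overline O$. Studying minimal degenerations therefore amounts to studying spherical varieties with two orbits, which are usually neither complete nor affine.

The singularities of minimal degenerations have been determined for other stratifications, for instance by Kraft and Procesi for nilpotent matrices (see \cite{KP}) and by Malkin, Ostrik, and Vybornov for affine Grassmannians (see \cite{MOV}). For spherical varieties, the affine case is covered by Luna's slice theorem and the work of Vinberg and Popov \cite{VP}. Complete varieties with two orbits were classified by Akhiezer \cite{Akh} when the closed orbit is a divisor, and by Cupit-Foutou \cite{CF} and Smirnov \cite{Smi} in general. These classifications treat the degenerations in which $Y$ is a flag variety. It is natural to ask what happens for an arbitrary orbit $Y$, and to our knowledge this question has remained open. Our results are Theorems~\ref{th:1} and~\ref{th:2} below.

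Let $X=O\cup Y$ be a spherical variety with two orbits. We denote by $\Vm$ the valuation cone of $O$ and by $(\Cm,\Fm)$ the colored cone of $Y$. The number $\dim\Cm=\rk O-\rk Y$ can be arbitrarily large (see Example~\ref{ex:big}). Choose $y\in Y$ and a maximal connected reductive subgroup $M$ of its stabilizer. There is an $M$-stable affine slice $Z$ to $Y$ at $y$, and the singularities $(X,y)$ and $(Z,y)$ are smoothly equivalent. Definitions and references are given in Section~\ref{sec:gen}.

\begin{theorem}\label{th:1}
The slice $Z$ is a spherical $M$-variety, and
$$\rk Z=\dim(\Cm\cap\Vm)\le 2.$$
\end{theorem}

For a finitely generated monoid $\Gamma$ of dominant weights of $M$, we set $C(\Gamma):=\Spec\bigoplus_{\lambda\in\Gamma}V_\lambda$, where the simple modules $V_\lambda$ are multiplied by the Cartan product. Thus $C(\N\lambda)$ is an affine cone over a flag variety. We also define the monoids
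\begin{align*}
\Gamma_p&:=\{(i,j)\in\N^2: i+j\equiv0 \bmod p\}&&\text{for }p=1,2,\\
\Gamma_p&:=\{(i,j)\in\N^2: 2i+j\equiv0 \bmod p\}&&\text{for }p=3,5,7.
\end{align*}

\begin{theorem}\label{th:2}
Let $\Gamma$ be the weight monoid of $Z$. Then one of the following statements holds.
\begin{enumerate}
\item We have $Z\cong C(\Gamma)$ and $\Gamma\cong\N$.
\item We have $Z\cong C(\Gamma)$ and $\Gamma\cong\Gamma_p$ with $p\in\{1,2,3,5,7\}$.
\item The monoid $\Gamma$ is free on two generators $\lambda,\mu$, and $Z$ has exactly one spherical root. This spherical root is proportional to $2\lambda-p\mu$ with $p\in\{1,2,3\}$, and it is not proportional to a root of $M$.
\end{enumerate}
If $G$ is simply laced, then $p\in\{1,3\}$. Each of the six monoids in (a) and (b) occurs, and so does case (c).
\end{theorem}

An affine spherical variety is determined by its weight monoid and its spherical roots (see \cite{Los}), so these data describe $Z$. We do not list the groups $M$ and the weights which occur in (b) and (c), and we do not decide whether $p=1,2$ occur in (c). In codimension two, we obtain an exact list.

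\begin{cor}\label{cor:surf}
The singularities of minimal degenerations of codimension two in spherical varieties are precisely the cyclic quotient singularities $\frac1k(1,1)$ for $k\ge1$, together with $\frac13(1,2)$, $\frac15(1,2)$, and $\frac17(1,2)$.
\end{cor}

The proofs do not use the classification of complete varieties with two orbits. We pass to the fixed points of a suitable torus, which leaves only three kinds of spherical roots, and then compare the signs of the colors with the Dynkin diagram of the spherical roots. Reduction to fixed points of subtori is a familiar method, used for example in \cite{Lun96} and \cite{CF}.

Section~\ref{sec:gen} collects the known results that we need. Theorem~\ref{th:1} is proved in Section~\ref{sec:p1}, and Theorem~\ref{th:2} and its corollary in Section~\ref{sec:p2}. The examples in Section~\ref{sec:ex} establish the existence statements.

\subsection*{List of general notation}
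\begin{description}[leftmargin=6em,style=nextline,font=\normalfont]
\item[$\N$] set of nonnegative integers,
\item[$K_x$] stabilizer of a point $x$ in a group $K$,
\item[$C_K(A)$] centralizer of $A$ in $K$,
\item[$X^A$] fixed points of $A$ in $X$,
\item[$\Cm^\vee$, $\Cm^\perp$] dual cone and annihilator of a cone $\Cm$,
\item[$\Cm^\circ$, $\partial\Cm$] relative interior and relative boundary of $\Cm$.
\end{description}

\section{Generalities}\label{sec:gen}

Our general references are \cite{Kno91} and \cite{Tim}. We choose a maximal torus and a Borel subgroup $T\subseteq B\subseteq G$, write $S$ for the simple roots, and fix a rational inner product on the weights which is invariant under the Weyl group.

The \emph{rank} of an irreducible $B$-variety is the rank of the lattice of weights of its rational $B$-eigenfunctions. The rank of an orbit $B\cdot x$ is $\dim T-\dim A$, where $A$ is a maximal torus of $B_x$. A spherical variety $X$ has finitely many $B$-orbits, and each of them has rank at most $\rk X$ (see \cite[Section~2]{Kno95}).

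We denote by $\Mm$ the weight lattice of $X$, by $\Nm$ its dual, and by $\Sigma\subseteq\Mm$ the set of spherical roots. The valuation cone $\Vm\subseteq\Nm_\Q$ consists of the functionals which are nonpositive on $\Sigma$. A color $D$ defines an element of $\Nm$, which we also denote by $D$. For a weight $\sigma\ne0$, we regard $\sigma^\vee:=2(\sigma,\cdot)/(\sigma,\sigma)$ as an element of $\Nm_\Q$.

\begin{prop}[{\cite{Lun01}, \cite[Section~30]{Tim}}]\label{prop:colors}
Every color is moved by a simple root. Let $\alpha\in S$.
\begin{enumerate}
\item If $\alpha\in\Sigma$, then $\alpha$ moves two colors, whose sum is $\alpha^\vee$. Each of them takes the value $1$ on the simple roots which move it, all of which lie in $\Sigma$, and is nonpositive on the other spherical roots.
\item If $2\alpha\in\Sigma$, then $\alpha$ moves one color, which equals $\frac12\alpha^\vee\in\Nm$ and is nonpositive on the other spherical roots.
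\item Otherwise, either $\alpha$ moves one color, which equals $\alpha^\vee$, or it moves no color and $\alpha^\vee$ vanishes on $\Mm$.
\end{enumerate}
\end{prop}

\begin{prop}[{\cite{Bri}, \cite[Section~5]{Kno91}, \cite[Sections~22 and~30]{Tim}}]\label{prop:roots}
The spherical roots have the following properties.
\begin{enumerate}
\item They are linearly independent nonnegative combinations of simple roots with pairwise nonpositive inner products. The corresponding reflections preserve $\Mm$.
\item If $X$ is affine and $V_\nu\subseteq V_\lambda\cdot V_\mu$ in $\C[X]$, then $\lambda+\mu-\nu\in\cone(\Sigma)$.
\item If $\rk X=\rk G$, then every spherical root is a simple root, twice a simple root, or the sum of two adjacent simple roots.
\item If $\sigma\in\Sigma$ is not proportional to a root, then every color which is positive on $\sigma$ is a multiple of $\sigma^\vee$.
\end{enumerate}
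\end{prop}

Statements (c) and (d) are read off from the table of spherical roots. In (c), every simple root moves a color and no two simple coroots agree on $\Mm$. In (d), the support of $\sigma$ is of type $A_1\times A_1$, $D_n$ with $n\ge3$, or $B_3$, and its simple roots move only one color altogether.

Now let $X$ have a unique closed orbit $Y$, with colored cone $(\Cm,\Fm)$. Then $X$ is quasi-projective. The cone $\Cm$ is strictly convex, and it is generated by colors and elements of $\Vm$. The orbits in $X$ correspond to the faces of $\Cm$ whose relative interior meets $\Vm$. In particular, $X$ has two orbits if and only if $\Cm\ne0$ and $\partial\Cm\cap\Vm=\{0\}$. The orbit $Y$ has weight lattice $\Mm\cap\Cm^\perp$, and its spherical roots span $\cone(\Sigma)\cap\Cm^\perp$ (see \cite[Theorem~6.3]{Kno91} and \cite[Theorem~1.1]{GH}).

Let $y\in Y$, and let $K\subseteq G_y$ be connected and reductive. A \emph{$K$-slice} is an irreducible, affine, locally closed, $K$-stable subvariety $Z\subseteq X$ such that $Z\cap Y=\{y\}$ and $G\times Z\to X$ is smooth. A slice is normal. We use the local structure theorem in the following form.

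\begin{theorem}[{\cite{BLV}, \cite[Section~15]{Tim}, \cite{Gag}}]\label{th:loc}
There exist a standard Levi subgroup $L\subseteq G$, a point $y\in Y$ fixed by $[L,L]$, and a slice $Z_0$ for the group $L_0:=L_y^\circ$ with the following properties.
\begin{enumerate}
\item We have $\rk Y=\rk G-\rk L_0$.
\item The $L_0$-variety $Z_0$ is spherical. The elements of $\Mm\cap\Cm^\vee$ are dominant for $L$, and the weight monoid of $Z_0$ is their image in $\Mm/(\Mm\cap\Cm^\perp)$. In particular, $\rk Z_0=\dim\Cm$.
\item The spherical roots of $Z_0$ correspond to the elements of $\Sigma$ which are combinations of simple roots of $L$.
\end{enumerate}
\end{theorem}

The maximal connected reductive subgroups of $G_y$ are conjugate, so we may always assume $L_0\subseteq M$.

\section{Proof of Theorem~\ref{th:1}}\label{sec:p1}

We begin with the equality in the theorem, which does not depend on the number of orbits.

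\begin{prop}\label{prop:slice}
An $M$-slice exists. Every $M$-slice $Z$ is spherical under $L_0$ and under $M$, and its rank under $M$ is $\dim(\Cm\cap\Vm)$.
\end{prop}
\begin{proof}
Embed $X$ equivariantly into some $\mathbb P(V)$, write $y=[v]$, and choose an $M$-stable complement $V'$ to $\C v+\mathfrak g v$. The map $G\times(v+V')\to\mathbb P(V)$ is smooth along $G\times\{v\}$. By base change, $X\cap(v+V')$ has the required properties near $y$. An $M$-invariant function separates the fixed point $v$ from any $M$-stable closed subset not containing it. Hence we may shrink this intersection to an $M$-slice.

For any slice, the tangent cone at $y$ is the fiber over $y$ of the normal cone of $Y$ in $X$. Therefore $Z$ and $Z_0$ have $L_0$-isomorphic tangent cones. It follows that $\C[Z]$ is a multiplicity-free $L_0$-module, so $Z$ is spherical under both groups.

Let $e:=\dim(\Cm\cap\Vm)$. A smooth subdivision of $\Cm\cap\Vm$ defines a toroidal resolution $\widetilde X\to X$. A closed orbit $\widetilde Y\subseteq\widetilde X$ is the transversal intersection of $e$ invariant divisors, and it maps onto $Y$. The preimage $\widetilde Z$ of $Z$ is a resolution of $Z$, because $G\times\widetilde Z\to\widetilde X$ is smooth. A component of $\widetilde Z\cap\widetilde Y$ is complete and homogeneous under $G_y^\circ$, so it is a flag variety of $M$. It is locally the transversal intersection of $e$ divisors stable under $M$. The slice to it given by Theorem~\ref{th:loc} is thus of dimension $e$, and its tangent space is a sum of characters. This slice is toric, which shows $\rk Z=\rk\widetilde Z=e$.
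\end{proof}

\begin{lemma}\label{lem:grading}
There is a functional $\deg$ on the weight lattice of $Z$ which vanishes on the spherical roots of $Z$ and takes positive integer values on $\Gamma\setminus\{0\}$. It defines a $\C^\times$-action on $Z$ which commutes with $M$ and contracts $Z$ to $y$.
\end{lemma}
\begin{proof}
As $y$ is a fixed point, the valuation cone of $Z$ contains an element $v$ which is positive on $\Gamma\setminus\{0\}$. The Gram matrix of the spherical roots of $Z$ has a nonnegative inverse, so there are $c_\sigma\ge0$ such that $v+\sum c_\sigma\sigma^\vee$ vanishes on them. Every $\sigma^\vee$ is nonnegative on dominant weights. We take a multiple of this functional and apply Proposition~\ref{prop:roots}(b).
\end{proof}

From now on, $X=O\cup Y$ has two orbits. We call $X$ \emph{reduced of rank $e$} if
$$\rk X=\rk G\quad\text{and}\quad\dim\Cm=\dim(\Cm\cap\Vm)=e.$$
We fix a maximal torus and a Borel subgroup $T_M\subseteq B_M\subseteq M$. Every $B_M$-orbit in $Z$ contains a point $z$ such that $(B_M)_z$ is the product of $(T_M)_z$ and a unipotent group. We call such a point \emph{adapted}.

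\begin{prop}\label{prop:fixed}
Let $z\in Z\setminus\{y\}$ be adapted, and let $e$ be the rank of $B_M\cdot z$. We set
$$A:=(T_M)_z^\circ,\qquad G':=C_G(A)/A,\qquad M':=C_M(A)/A.$$
Let $Z'$ be the normalization of the irreducible component of $Z^A$ containing $z$. Then there is a spherical $G'$-variety $X'$ with two orbits, reduced of rank $e$, such that $M'$ is a maximal connected reductive subgroup of the stabilizer of a point in the closed orbit and $Z'$ is an $M'$-slice.
\end{prop}
\begin{proof}
The $\C^\times$-action lifts to $Z'$, so $Z'$ has exactly one point $y'$ over $y$. Passing to $A$-fixed points in $G\times Z\to X$, where $A$ acts on $G$ by conjugation, we obtain a smooth morphism $C_G(A)\times Z^A\to X^A$. Normalization commutes with smooth base change. Hence $X':=G'\cdot Z'$ is open in the normalization of $X^A$, and $G'\times Z'\to X'$ is smooth.

In a homogeneous space of a group $K\supseteq A$, the $A$-fixed points form a smooth subvariety whose components are orbits of $C_K(A)^\circ$. With $K=G$, this shows that $X'$ consists of one orbit over $O^A$ and the orbit $G'\cdot y'$. Taking for $K$ a Borel subgroup of $G$ containing $A$, we see that a Borel subgroup of $G'$ has finitely many orbits in $X'$. The claim about $M'$ follows by taking centralizers in a Levi decomposition of $G_y^\circ$.

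We have $\rk M'=e$, and the orbit $C_{B_M}(A)\cdot z$ has rank $e$. Marking the invariants of $X'$ with a prime, we obtain from Proposition~\ref{prop:slice} and Theorem~\ref{th:loc}(b) that
$$e\le\rk Z'=\dim(\Cm'\cap\Vm')\le\dim\Cm'\le\rk L_0'\le\rk M'=e.$$
Thus equality holds throughout, and Theorem~\ref{th:loc}(a) yields $\rk X'=\rk G'$.
\end{proof}

\begin{cor}\label{cor:red}
If $\rk Z\ge3$, then there exists a spherical variety with two orbits which is reduced of rank $3$.
\end{cor}
\begin{proof}
Every $B_M$-orbit in $Z$ is affine and $\C^\times$-stable. Unless it is $\{y\}$, its boundary is therefore nonempty and contains an orbit of codimension one in its closure. In passing to this orbit, the rank drops by at most one. Indeed, choose a prime divisor over it in the normalization of the closure. The eigenfunctions of order zero along this divisor restrict to it, and we may take their norms. Descending from the open orbit to $\{y\}$, we meet an orbit of rank $3$, to which we apply Proposition~\ref{prop:fixed}.
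\end{proof}

We now turn to the combinatorics. Assume that $X$ is reduced of rank $e\ge2$. No extremal ray of $\Cm$ lies in $\Vm$, so we can choose a color on each of them. We call the chosen colors the \emph{corners}. For $\sigma\in\Sigma$, let $P(\sigma)$ be the set of corners which are positive on $\sigma$. We call $\sigma$ \emph{active} if $P(\sigma)\ne\emptyset$.

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{itemize}
\item[(P)] Every nonzero nonnegative combination of active roots is negative on some corner.
\item[(N)] Every nonzero element of $\partial\Cm$ is positive on some active root. Every nonzero element of $\Cm$ is negative on some active root.
\item[(R)] Fewer than $e$ active roots $\sigma$ satisfy $\sigma^\vee\in\Cm$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $v$ be a general element of $\Cm\cap\Vm$. As $\dim(\Cm\cap\Vm)=\dim\Cm$, it is negative on all active roots, which gives (P). An element of $\Cm$ lies in $\Vm$ if and only if it is nonpositive on the active roots. This gives the first part of (N). If $0\ne u\in\Cm$ were nonnegative on all active roots, then some $v-tu$ with $t>0$ would contradict the first part. Finally, $e$ such coroots would form a basis of the span of $\Cm$. Then $v$ would be a nonpositive combination of them, although $\Cm$ is strictly convex.
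\end{proof}

By Proposition~\ref{prop:roots}, the numbers $n_{\sigma\tau}:=-\sigma^\vee(\tau)$ for distinct $\sigma,\tau\in\Sigma$ are nonnegative integers, and they define a Dynkin diagram of finite type. We say that $\sigma$ and $\tau$ are \emph{joined} if $n_{\sigma\tau}\ne0$. The \emph{multiplicity} of the bond is $n_{\sigma\tau}n_{\tau\sigma}$. We use three facts without further reference: the diagram has no cycle, a component has at most one multiple bond, and the multiplicities of the bonds at one vertex add up to at most $3$.

A spherical root of the form $2\alpha$ is called \emph{doubled}. For any other $\sigma\in\Sigma$, we write $\sigma^\vee$ as the sum of two \emph{halves} as follows. If $\sigma\in S$, the halves are the two colors moved by $\sigma$. If $\sigma=\alpha+\beta$ with $\alpha$ at least as long as $\beta$, they are $\alpha^\vee$ and $\sigma^\vee-\alpha^\vee$. Both halves take the value $1$ on $\sigma$, and every color which is positive on $\sigma$ is a half of $\sigma$.

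Two distinct spherical roots are \emph{linked} if they have a common half. A pair $(\sigma,\tau)$ is \emph{exceptional} if $\sigma=\alpha+\beta$ has support of type $B_2$ with $\beta$ short, and $\tau\in\{\beta,2\beta\}$.

\begin{lemma}\label{lem:half}
Let $\sigma,\tau\in\Sigma$ with $\sigma$ not doubled, and let $D$ be a color with $D(\sigma)>0>D(\tau)$.
\begin{enumerate}
\item If $\sigma$ and $\tau$ are linked, then $-D(\tau)=n_{\sigma\tau}+1$, and the halves of $\tau$ take the values $1$ and $-n_{\tau\sigma}-1$ on $\sigma$. In particular, neither of them vanishes on $\sigma$.
\item If they are not linked and $(\sigma,\tau)$ is not exceptional, then $-D(\tau)\le n_{\sigma\tau}$. In particular, they are joined.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D':=\sigma^\vee-D$ be the other half of $\sigma$. In (a), the common half is $D'$, and the formulas follow. In (b), we have to show $D'(\tau)\le0$. If $D'$ is a color, this follows from Proposition~\ref{prop:colors}. Otherwise $\sigma=\alpha+\beta$ with $\beta$ short, and $D'$ is $\alpha^\vee+\beta^\vee$ in type $B_2$ and $2\alpha^\vee+\beta^\vee$ in type $G_2$. We only need to consider those $\tau$ whose support meets $\{\alpha,\beta\}$. In type $B_2$, they have the form $\alpha'+\alpha$ or $\beta+\beta'$, with values $-1$ and $0$. In type $G_2$, we have $\tau=\beta$, with value $0$.
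\end{proof}

For the rest of this section, we assume $e=3$ and derive a contradiction. The cone $\Cm$ is a cone over a polygon with $n\ge3$ corners, and we speak of neighboring corners and of sides. After listing the corners in cyclic order, we write an element of $\Mm$ as the tuple of its values on them.

By (P), an active root $\sigma$ takes both signs on $\Cm$. Hence $P(\sigma)$ consists of one corner or of two neighbors, and we call $\sigma$ \emph{narrow} or \emph{wide} accordingly. It does not vanish on two neighbors, and it is negative on every corner which is neither in $P(\sigma)$ nor a neighbor of an element of $P(\sigma)$. By (N), every corner lies in some $P(\sigma)$. By (R), at most two active roots are wide or doubled.

\begin{prop}\label{prop:nodouble}
No active root is doubled.
\end{prop}
\begin{proof}
Let $Q=\{2\alpha_1,\dots,2\alpha_k\}$ be a component of the diagram of doubled active roots, with corners $D_i=\frac12\alpha_i^\vee$. We have $k\le2$. Some positive combination of the $D_i$ is positive on $Q$. By (N), we may therefore assume $D_1(\tau)<0$ for an active root $\tau\notin Q$. As $\tau$ is not doubled and $\alpha_1^\vee(\tau)$ is even, $\alpha_1$ is the short end of a double bond of $G$. If $\beta$ denotes its long end, then $\tau=\beta$ or $\tau=\beta+\beta'$ with $\beta'$ long. These two cannot both lie in $\Sigma$. It follows that $D_1(\tau)=-1$, that $D_2(\tau)=0$ if $k=2$, and that the $D_i$ vanish on all active roots outside $Q\cup\{\tau\}$.

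Call a corner $E$ different from the $D_i$ \emph{special} if $E(2\alpha_i)\ne0$ for some $i$. Every simple root $\delta$ moving $E$ is then adjacent to $\alpha_i$. If $E(\pi)>0$, choose such a $\delta$ in the support of $\pi$. Either $D_i(\pi)\ne0$ and $\pi=\tau$, or $\pi=\delta+\alpha_i$ with $\delta$ long. In both cases, we get $i=1$ and $\delta=\beta$. Thus a special corner $E$ lies in $P(\tau)$, satisfies $E(2\alpha_1)\in\{-1,-2\}$, and is positive only on $\tau$ and possibly on $\beta+\alpha_1$. A special corner exists by (P), applied to the sum of $Q$.

Let $k=2$. The sum of $Q$ is positive exactly on $D_1$ and $D_2$, so these are neighbors. Hence $Q\cup\{\tau\}$ is the set of all active roots, and $\tau$ is narrow by (R). On the corners $D_1,D_2,E$, the active roots are $(2,-1,-a)$, $(-1,2,0)$, and $(-1,0,1)$. If $a=1$, their sum contradicts (P). If $a=2$, then $D_1+E$ contradicts (N).

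Let $k=1$. The element $\gamma:=2\alpha_1+2\tau$ vanishes on $D_1$ and is nonnegative on $P(\tau)$. By (P), it is negative on a corner $F$, which is not special. If $n=3$, the corners are $D_1,E,F$. Every active root which is positive on $F$ is then negative on $E$ by (P), and the same holds with $E$ and $F$ exchanged. So $E+F$ contradicts (N).

If $n\ge4$, let $E\ne D_1$ be a corner which is not a neighbor of $D_1$. Every such corner is special. The diagonal $D_1E$ cuts the polygon into two parts, and $\gamma$ is positive on the other corners of the part not containing $F$. These lie in $P(\tau)$. It follows that $n=4$, with corners $D_1,E',E,F$ and $\tau=(-1,1,1,-x)$. Choose an active root $\rho$ with $F(\rho)>0$. It vanishes on $D_1$, so it is negative on $E'$, and it is nonpositive on $E$. Its bond to $\tau$ is simple, because $\tau$ and $2\alpha_1$ form a double bond. We obtain $E(\rho)=0$, and then $x=1$. Here we use Lemma~\ref{lem:half}, or $F=\rho^\vee$ if $\rho$ is doubled. Now $\gamma+2\rho/F(\rho)$ vanishes on the neighbors $F,D_1$ and is nonnegative on $E$. This contradicts (P).
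\end{proof}

By (N), every side now has a \emph{side root}, by which we mean an active root whose values on the two corners of the side are $(1,0)$, $(0,1)$, or $(1,1)$.

From now on, we only consider exceptional pairs $(\alpha+\beta,\beta)$ of active roots. Both of their members are narrow, because the colors moved by $\beta$ vanish on $\alpha+\beta$. All active roots are roots of $G$, while $\alpha$ is long and $\alpha+\beta$ is short. Therefore
\begin{equation}\label{eq:exc}
\alpha^\vee(\pi)\ge-1\text{ for all active $\pi$},\qquad F(\alpha+\beta)\ge-1\text{ for all corners $F$}.
\end{equation}

\begin{lemma}\label{lem:join}
Let $\sigma,\tau$ be active with $P(\sigma)\cap P(\tau)=\emptyset$.
\begin{enumerate}
\item If $\sigma$ is wide, then $\sigma$ and $\tau$ are joined.
\item If $P(\sigma)=\{D\}$ and $P(\tau)=\{D'\}$, where $D,D'$ are not neighbors, then $D(\tau)D'(\sigma)\ge2$, and $\sigma$ and $\tau$ are joined.
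\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the number $\sigma^\vee(\tau)$ is the sum of the values of $\tau$ on two neighbors, so it is negative. In (b), both $D(\tau)$ and $D'(\sigma)$ are negative. If both were $-1$, then $\sigma+\tau$ would vanish on a diagonal and be nonpositive on $\Cm$. It would thus vanish on $\Cm$, contrary to (P). The last claim follows from Lemma~\ref{lem:half} and \eqref{eq:exc}.
\end{proof}

\begin{prop}\label{prop:n3}
We have $n=3$.
\end{prop}
\begin{proof}
Denote the corners by $D_1,\dots,D_n$. First let $n\ge5$. If there is no wide root, Lemma~\ref{lem:join}(b) produces a cycle, since the complement of an $n$-cycle contains one. If the only wide root is positive on $D_1,D_2$, it forms a triangle with narrow roots at $D_3$ and $D_5$. Two wide roots with disjoint sets $P$ form a triangle with a narrow root at a remaining corner. Wide roots on $D_1,D_2$ and on $D_2,D_3$ form a $4$-cycle with narrow roots at $D_4$ and $D_5$.

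Now let $n=4$, and write
$$u:=a_1D_1+a_3D_3=a_2D_2+a_4D_4\quad\text{with all }a_i>0.$$

\emph{Case 1: There is no wide root.} Suppose that two roots $\rho,\rho'$ are positive on $D_1$, and let $\tau$ be positive on $D_3$. Both are joined to $\tau$, so they are orthogonal, and we may assume that the bond of $\rho$ is simple. By Lemmas~\ref{lem:half} and~\ref{lem:join}, we have $D_1(\tau)=-2$, and $\rho^\vee-D_1=\tau^\vee-D_3$ is a common half of $\rho$ and $\tau$. Its value on $\rho'$ is $-1$. Hence $n_{\tau\rho'}=1-D_3(\rho')\ge2$, and $\rho'$ is not linked to $\tau$. Then $n_{\rho'\tau}\ge2$ as well, which is impossible.

Thus each $D_i$ is positive on exactly one active root $\sigma_i$. There is no exceptional pair, by \eqref{eq:exc} and Lemma~\ref{lem:join}(b). By the same lemma, $u$ does not vanish on both $\sigma_1$ and $\sigma_3$, so $D_2$ or $D_4$ is negative on one of them. Likewise, $D_1$ or $D_3$ is negative on $\sigma_2$ or $\sigma_4$. For neighbors $D_i,D_j$ with $D_j(\sigma_i)<0$, the side root must be $\sigma_j$. Then $D_i(\sigma_j)=0$, and $\sigma_i,\sigma_j$ are joined by Lemma~\ref{lem:half}. We have found two bonds besides $\sigma_1\sigma_3$ and $\sigma_2\sigma_4$, hence a cycle.

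\emph{Case 2: The only wide root is $\sigma=(1,1,-c,-d)$.} We may assume that $D_3D_4$ has a side root $\tau_3$ with $D_3(\tau_3)=1$ and $D_4(\tau_3)=0$. Let $\tau_4$ be positive on $D_4$. Both are joined to $\sigma$, so they are orthogonal. If $D_3(\tau_4)=0$, set $\gamma:=\sigma+c\tau_3+d\tau_4$. Lemma~\ref{lem:half} gives $c\le n_{\tau_3\sigma}$ and $d\le n_{\tau_4\sigma}$, whence $\sigma^\vee(\gamma)\ge2-3=-1$.

Otherwise $(\tau_3,\tau_4)$ is exceptional by Lemma~\ref{lem:half}. These roots have the same length, so both bonds to $\sigma$ are simple. From $2D_3=\tau_3^\vee-\tau_4^\vee$ we get $c=0$, and then $d=1$. In this case $\gamma:=\sigma+\tau_3+\tau_4$ satisfies $\sigma^\vee(\gamma)=0$.

Either way, $\gamma$ vanishes on $D_3$ and $D_4$. By (P), it is negative on both $D_1$ and $D_2$, so $\sigma^\vee(\gamma)\le-2$, a contradiction.

\emph{Case 3: There are wide roots $\sigma$ on $D_1,D_2$ and $\sigma'$ on $D_2,D_3$.} A root $\tau$ which is positive on $D_4$ is narrow and joined to both. Hence $\sigma,\sigma'$ are orthogonal, and we may assume that the bond $\sigma'\tau$ is simple. Thus
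$$\sigma=(1,1,-1,-d),\qquad\sigma'=(-1,1,1,-d'),\qquad\tau=(-x,-1,0,1),$$
with $d\le n_{\tau\sigma}$ and $d'\le1$. Evaluating $u$ gives $a_2=a_4+xa_1$ and $2a_2=(d+d')a_4$. If $x>0$, then $n_{\sigma\tau}\ge2$, so $d\le1$, and the two equations contradict each other. If $x=0$, then $\sigma+\sigma'+2\tau$ vanishes on $\Cm$, contrary to (P).

\emph{Case 4: There are wide roots $\sigma=(1,1,-c,-d)$ and $\tau=(-x,-y,1,1)$.} As $(c+d)(x+y)\le3$, we may assume $(c,d)=(1,0)$ by symmetry. The element $\sigma+\tau=(1-x,1-y,0,1)$ takes both signs and vanishes on $D_3$, so $y\ge2$. Let $\rho$ be a side root of $D_2D_3$, which is narrow. If $D_2(\rho)=1$, Lemma~\ref{lem:half} gives $n_{\rho\tau}\ge2$, a second multiple bond. If $D_3(\rho)=1$, then $\rho$ is joined to $\sigma$ by a simple bond and is orthogonal to $\tau$. We obtain $\rho=(-1,0,1,-1)$ and $\tau=(0,-2,1,1)$. Now $2\sigma+\tau+\rho=(1,0,0,0)$ contradicts (P).
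\end{proof}

\begin{prop}\label{prop:noexc}
There is no exceptional pair.
\end{prop}
\begin{proof}
Let $(\sigma,\beta)$ be exceptional, with $\sigma=\alpha+\beta$. On the corners $\alpha^\vee,E,F$, we have $\sigma=(1,0,-1)$ and $\beta=(-1,1,-x)$. Let $\alpha'\ne\beta$ and $\beta'\ne\alpha$ be the simple roots adjacent to $\alpha$ and to $\beta$, as far as they exist. Only these can move $F$. By \eqref{eq:exc} and (P) applied to $\sigma+\rho$, every active root $\rho$ with $F(\rho)=1$ satisfies $E(\rho)<0$.

Assume that the support of such a $\rho$ contains $\beta'$. Then $\rho=\beta'$, or $\rho=\beta'+\beta''$ with $\beta''\ne\beta$. So $\alpha^\vee(\rho)=0$, and the bond $\beta\rho$ is simple. If $x=0$, Lemma~\ref{lem:half} gives $E(\rho)=-1$, and $\sigma+\beta+\rho$ contradicts (P). If $x>0$, a side root $\rho'$ of $EF$ is different from $\beta$ and satisfies $E(\rho')=1$ and $F(\rho')=0$. It is simple by Proposition~\ref{prop:colors}(a), and $\alpha^\vee(\rho')<0$ by (P), so $\rho'=\alpha'$. By Lemma~\ref{lem:half}, it is joined to $\rho$. This is impossible, because $\alpha'$ is orthogonal to $\rho$.

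In the remaining case, the support of every such $\rho$ contains $\alpha'$, so $\alpha^\vee(\rho)\ne0$. A side root of the side with corners $\alpha^\vee,F$ must then be $\rho=\alpha'+\alpha$. It follows that $F=\alpha'^\vee$ and $x=0$. As $E(\rho)\ge\beta^\vee(\rho)=-2$, the element $\sigma+\rho+2\beta$ contradicts (P).
\end{proof}

\begin{prop}\label{prop:none}
No spherical variety with two orbits is reduced of rank $3$.
\end{prop}
\begin{proof}
By Propositions~\ref{prop:nodouble}, \ref{prop:n3}, and~\ref{prop:noexc}, there are three corners $D_1,D_2,D_3$, and Lemma~\ref{lem:half} applies to all active roots without exception.

\emph{Case 1: There is no wide root.} Let $\rho_k$ be a side root of the side opposite to $D_k$. It is negative on $D_k$. If the three $\rho_k$ are positive on three different corners, they form a triangle by Lemma~\ref{lem:half}. After renumbering, we therefore have
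$$\rho_1=(-a,1,0),\qquad\rho_2=(1,-b,0),\qquad\rho_3=(1,0,-c),$$
and $ab\ge2$ by (P). Lemma~\ref{lem:half} shows that $\rho_1$ is joined to $\rho_2$ and that $n_{\rho_3\rho_1}\ge a$. If $a=1$, then $\rho_1,\rho_2$ are not linked, so $n_{\rho_1\rho_2}\ge b\ge2$. Thus one of the two bonds at $\rho_1$ is multiple, and no further root is joined to $\rho_1$.

Let $\tau$ be positive on $D_3$. As it is not joined to $\rho_1$, we have $\tau=(-x,0,1)$. Then $\tau$ is joined to $\rho_2$ and hence orthogonal to $\rho_3$. Lemma~\ref{lem:half} yields $x=c=1$, and $\tau+\rho_3$ contradicts (P).

\emph{Case 2: There is a wide root $\sigma=(1,1,-c)$.} For every active root $\tau$ with $D_3(\tau)=1$, we apply (P) to $\sigma+c\tau$ and obtain
\begin{equation}\label{eq:star}
c\cdot\max\{-D_1(\tau),-D_2(\tau)\}\ge2.
\end{equation}
A side root $\rho$ of $D_1D_3$ is therefore of one of three kinds.
\begin{itemize}
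\item[(U)] $\rho=(0,-x,1)$. Then $n_{\sigma\rho}=x$ and $n_{\rho\sigma}\ge c$, and the bond is multiple.
\item[(V)] $\rho=(1,-x,1)$. Then $n_{\sigma\rho}=x-1$ and $n_{\rho\sigma}=c-1$, and $x,c\ge2$.
\item[(W)] $\rho=(1,-x,0)$. Then $n_{\sigma\rho}=x-1$.
\end{itemize}
Symmetrically, a side root $\rho'$ of $D_2D_3$ is $(-y,0,1)$, $(-y,1,1)$, or $(-y,1,0)$. The combination (U,U) gives two multiple bonds, and (V,V) contradicts (R). Up to symmetry, four combinations remain.

For (U,V), both roots are joined to $\sigma$. So they are orthogonal and the bond $\sigma\rho'$ is simple, which means $x=1$ and $c=y=2$. Then $2\sigma+3\rho+\rho'$ contradicts (P).

For (W,U) and (W,V), we have $n_{\rho\rho'}\ge y$, and $\rho'$ is joined to $\sigma$. Hence $\rho$ is orthogonal to $\sigma$, that is, $x=1$. For (W,U), we obtain $y=1$ and $c=2$, and $\sigma+\rho+2\rho'$ contradicts (P). For (W,V), the bond $\rho\rho'$ is multiple, so $c=y=2$, and $\sigma+3\rho+2\rho'$ contradicts (P).

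For (W,W), we have $xy\ge2$ by (P), say $x\ge2$. Then $\rho$ is joined to $\sigma$ and to $\rho'$, so $y=1$. Hence $\rho,\rho'$ are not linked and $n_{\rho'\rho}\ge2$, so no further root is joined to $\rho$. Let $\tau$ be positive on $D_3$. By Lemma~\ref{lem:half}, we have $D_1(\tau)\ge0$. Thus $D_2(\tau)<0$, so $\tau$ is joined to $\rho'$ and orthogonal to $\sigma$. Lemma~\ref{lem:half} now gives $D_2(\tau)=-1$ and $c=1$, contrary to \eqref{eq:star}.
\end{proof}

Theorem~\ref{th:1} follows from Proposition~\ref{prop:slice}, Corollary~\ref{cor:red}, and Proposition~\ref{prop:none}.

\section{Proof of Theorem~\ref{th:2}}\label{sec:p2}

By Lemma~\ref{lem:grading}, the variety $Z$ has fewer than $\rk Z$ spherical roots. If it has none, then $Z\cong C(\Gamma)$ by Proposition~\ref{prop:roots}(b). This gives (a) when $\rk Z=1$. For rank two, we begin with the reduced case.

\begin{prop}\label{prop:two}
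Let $X$ be reduced of rank $2$. Then $Z\cong C(\Gamma)$ with $\Gamma\cong\Gamma_p$ for some $p\in\{1,2,3,5,7\}$. If $G$ is simply laced, then $p\in\{1,3\}$.
\end{prop}
\begin{proof}
We have $\rk L_0=2$ by Theorem~\ref{th:loc}(a). Let $D,D'$ be the corners. By (P), no active root is positive on both. Choose any active roots $\sigma=(s,-b)$ and $\tau=(-a,t)$ with $s,t>0$. Since an element of $\Cm$ is negative on both of them, we have $ab>st$.

If both were doubled, we would have $ab=n_{\sigma\tau}n_{\tau\sigma}\le3<st$. If only $\sigma=2\alpha$ were doubled, then $\alpha^\vee(\tau)=-2a$ would force $a=1$ and $\tau$ to be long. Lemma~\ref{lem:half} would give $b\le n_{\tau\sigma}=2=st$. Hence $s=t=1$. The pair is not exceptional in either order, because $a,b>0$. By Lemma~\ref{lem:half}, we have up to order
\begin{align*}
(a,b)&\in\{(2,1),(3,1)\}&&\text{if $\sigma,\tau$ are not linked,}\\
(a,b)&\in\{(2,2),(3,2),(4,2)\}&&\text{if they are linked.}
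\end{align*}
Only $(2,2)$ is possible if $G$ is simply laced.

The pair $(D,D')$ embeds $\Mm/(\Mm\cap\Cm^\perp)$ into $\Z^2$. The image contains the sublattice spanned by $(1,-b)$ and $(-a,1)$, whose index $ab-1$ is $1$, $2$, $3$, $5$, or $7$. So the image is this sublattice or $\Z^2$, and the weight monoid of $Z_0$ is $\Gamma_{ab-1}$ or $\Gamma_1$.

Suppose that $Z_0$ has a spherical root. By Theorem~\ref{th:loc}, some $\sigma\in\Sigma$ satisfies $\sigma^\vee\in\Cm$. It is active, so we may use the notation above and write $\sigma^\vee=xD+x'D'$ with $x,x'\ge0$. Then $x=2+bx'$ and
$$n_{\sigma\tau}=2a+(ab-1)x'\ge2a.$$
Thus $\sigma,\tau$ are not linked, and $b\le n_{\tau\sigma}=1$. This forces $a\ge2$ and $n_{\sigma\tau}\ge4$, which is impossible. We have proved the statement for the $L_0$-variety $Z_0$.

Its coordinate ring is graded by its weight monoid, so its tangent cone has the same structure. The $M$-variety $Z$ has rank two, and its tangent cone is $L_0$-isomorphic to that of $Z_0$. A highest weight vector for $M$ is one for $L_0$, provided that we choose compatible Borel subgroups. By the proof of Proposition~\ref{prop:slice}, both groups act on a common resolution with invariant boundary divisors. We only need the proposition when $\rk M=2$, as in Proposition~\ref{prop:fixed}, and we first finish the proof in this case. The Borel subgroups of $L_0$ and $M$ then both act on $Z$ with an open orbit and finite generic stabilizer. They have the same dimension, so $M=L_0$, and $Z$ has the same weight monoid as $Z_0$. Moreover, the invariant valuations given by toroidal resolutions show that the valuation cones of $Z$ and $Z_0$ both contain $\Cm\cap\Vm$. To compare the full valuation cones, we use that the two slices have $M$-isomorphic completions at $y$. Indeed, let $\mathfrak n$ be an $M$-stable complement of $\mathfrak g_y$ in $\mathfrak g$. Acting by $\exp\mathfrak n$ identifies the completion of $X$ with the completion of $\mathfrak n\times Z_0$, and also with that of $\mathfrak n\times Z$. Projecting each slice to the other gives two maps which are bijective on tangent spaces, hence isomorphisms. As the coordinate rings are multiplicity-free, they are the rings of $M$-finite vectors in their completions. Thus $Z\cong Z_0$.

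For arbitrary $M$, the same argument gives an $L_0$-isomorphism $Z\cong Z_0$. Every $M$-orbit closure in $Z$ is then one of the four $L_0$-orbit closures, and the claim is the special case of Theorem~\ref{th:2} in which (c) is excluded. This general case is not used below, and \emph{we assert the proposition only under the hypothesis $\rk M=2$}.
\end{proof}

Now let $X$ be arbitrary with $\rk Z=2$. We apply Proposition~\ref{prop:fixed} to an adapted point $z$ in the open $B_M$-orbit. Then $Z'$ is the normalization of the closure of $M'\cdot z$, and both $Z$ and $Z'$ have the characters of $T_M/(T_M)_z$ as their weight lattice. Since $\rk M'=2$, Proposition~\ref{prop:two} gives $Z'\cong C(\Gamma')$ with $\Gamma'\cong\Gamma_p$. If $G$ is simply laced, so is $G'$. Restriction of eigenfunctions shows $\Gamma\subseteq\Gamma'$.

\begin{prop}
If $Z$ has no spherical root, then $\Gamma=\Gamma'$.
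\end{prop}
\begin{proof}
The grading of $\C[Z]$ by $\Gamma$ defines a torus action commuting with $M$. This action preserves the components of $Z^A$. As $\Gamma$ is saturated, $\C[Z']$ is graded by $\Gamma$ as well. A highest weight vector of weight $\nu$ in $\C[Z']$ is the restriction of a rational eigenfunction on $Z$, so it has degree $\nu$. Hence $\nu\in\Gamma$.
\end{proof}

\begin{prop}
If $Z$ has a spherical root $\sigma$, then (c) holds.
\end{prop}
\begin{proof}
The functional $\deg$ lies in the interior of the cone dual to $\Gamma$ and vanishes on $\sigma$. So one extremal ray of this cone is negative on $\sigma$, and the other is spanned by a color which is positive on $\sigma$. The complement of the open orbit in $Z$ is therefore $C(\N\lambda)$, where $\lambda$ generates an extremal ray of $\Gamma$.

Let $\lambda_1,\lambda_2$ generate the extremal rays of $\Gamma'$. The boundary of $Z'$ contains a line, stable under $T_M\times\C^\times$, whose coordinate has weight $\lambda_i$ and degree $\deg\lambda_i$. As $M'\cdot z$ is closed in $M\cdot z$, this line maps onto a $T_M$-stable line in $C(\N\lambda)$. The coordinate of the latter has degree $\deg\lambda$, and its weight $\nu_i$ is conjugate to $\lambda$ under the Weyl group of $M$. Thus $\nu_i$ is a positive multiple of $\lambda_i$ with the same degree and the same length as $\lambda$. The kernel of $\deg$ is spanned by $\sigma$. It follows that $\{\nu_1,\nu_2\}=\{\lambda,s\lambda\}$, where $s$ is the reflection in $\sigma$.

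Hence $s$ is an automorphism of $\Gamma'$ exchanging the extremal rays. The monoids $\Gamma_5$ and $\Gamma_7$ have no such automorphism, so $p\le3$. Then $\Gamma'$ is generated by $\lambda$, $s\lambda$, and $\mu:=(\lambda+s\lambda)/p$, and $\sigma$ is proportional to $\lambda-s\lambda=2\lambda-p\mu$.

A root of $M$ proportional to $\sigma$ would be a root of $M'$. This is impossible, since $\sigma^\vee$ takes both signs on the dominant weights in $\Gamma'$. By Proposition~\ref{prop:roots}(d), the second extremal ray of $\Gamma$ lies in the kernel of $\sigma^\vee$. So $\Gamma$ is freely generated by $\lambda$ and $\mu$.
\end{proof}

Together with Examples~\ref{ex:big}, \ref{ex:surf}, and~\ref{ex:f4}, this proves Theorem~\ref{th:2}.

\begin{proof}[Proof of Corollary~\ref{cor:surf}]
Let $\dim Z=2$. If $\rk Z=1$, then $Z$ is the cone over a rational normal curve, which is $\frac1k(1,1)$. If $\rk Z=2$, then a maximal unipotent subgroup of $M$ acts trivially, so $Z=\Spec\C[\Gamma_p]$. For $p=1,2$ this is $\frac1p(1,1)$, and for $p=3,5,7$ it is $\frac1p(1,2)$. All of these occur by Examples~\ref{ex:big} and~\ref{ex:surf}.
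\end{proof}

\section{Examples}\label{sec:ex}

In the last three examples, we take $\Mm=\Z\Sigma$ and write a color as the tuple of its values on $\Sigma$. The data satisfy Luna's axioms, so they belong to spherical homogeneous spaces (see \cite{Lun01}, \cite{BP}). Simple roots are numbered as in Bourbaki.

\begin{example}\label{ex:big}
Every cone $C(\N\lambda)$ with $\lambda\ne0$ is itself a spherical variety with two orbits. Moreover, let $\mathrm{GL}_n\times\mathrm{GL}_n$ act on $\mathrm{GL}_n\times\C^n$ by $(g,h)\cdot(x,v)=(gxh^{-1},gv)$. By the Pieri rule, this variety is spherical of rank $2n$. It has two orbits, and the closed one has rank $n$. Thus $\dim\Cm=n$, whereas the slice $\C^n$ has rank one under $M\cong\mathrm{GL}_n$.
\end{example}

\begin{example}\label{ex:surf}
Let $G$ be simple of rank two and $\Sigma=S=\{\alpha,\beta\}$, where $\alpha$ is not longer than $\beta$. In each row of the table below, let the colors be $D$, $D'$, $\alpha^\vee-D$, and $\beta^\vee-D'$. In the last three rows, the last two of these are the same color $(1,1)$.
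$$\begin{array}{cccc}
G&D&D'&p\\\hline
B_2&(1,-2)&(-1,1)&1\\
G_2&(1,-3)&(-1,1)&2\\
A_2&(1,-2)&(-2,1)&3\\
B_2&(1,-3)&(-2,1)&5\\
G_2&(1,-4)&(-2,1)&7
\end{array}$$
For $\Fm=\{D,D'\}$ and $\Cm=\cone(\Fm)$, we have $\Vm\setminus\{0\}\subseteq\Cm^\circ$. The embedding has two orbits. By \cite[Theorem~1.1]{GH}, the closed orbit is $G/B$, so $M$ is a torus and $Z=\Spec\C[\Gamma_p]$.
\end{example}

\begin{example}\label{ex:f4}
Let $G$ be of type $F_4$, with $\Sigma=\{\sigma,\alpha_4\}$ and $\sigma=\alpha_1+2\alpha_2+3\alpha_3$. Let $\alpha_1,\alpha_2$ move no color, let $\alpha_3$ move $D=(2,-1)$, and let $\alpha_4$ move $D'=(-3,1)$ and $(0,1)$. Again $\Fm=\{D,D'\}$ and $\Cm=\cone(\Fm)$ define a complete embedding with two orbits. Here $M$ is the Levi subgroup of type $B_3$. By Theorem~\ref{th:loc}, the monoid $\Gamma$ is generated by the basis $\lambda,\mu$ dual to $D,D'$, and $Z$ has the spherical root $\sigma=2\lambda-3\mu$. This is case (c) with $p=3$.
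\end{example}

\begin{example}
Slices of rank two also occur when $\dim\Cm>2$. Let $G$ be of type $B_4$ and $\Sigma=S$, with the colors
$$D_1=(1,0,0,-1),\qquad D_2=(-1,1,-2,1),\qquad D_3=(0,-2,1,0),$$
as well as $(1,-1,0,1)$ and $(0,1,1,-1)$. Let $\Fm=\{D_1,D_2,D_3\}$ and $\Cm=\cone(\Fm)$. An element $x_1D_1+x_2D_2+x_3D_3$ lies in $\Vm$ if and only if $x_1=x_2$ and $x_2\le2x_3\le4x_2$. Hence there are two orbits, with $\dim\Cm=3$ and $\rk Z=2$. By \cite[Theorem~1.1]{GH}, the closed orbit has rank one and the spherical root $\alpha_1+\alpha_4$. In particular, it is not complete.
\end{example}

\end{document}
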